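\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Y}{\mathcal Y_n}
\newcommand{\q}{\mathsf q}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Tr}{Tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{A Coulomb gas for the Hermitian two matrix model\\ with an even quartic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the two matrix model in which one potential is an even quartic and the
other is any even polynomial. Duits, Kuijlaars and Mo showed, by a steepest descent
analysis of a $4\times4$ Riemann-Hilbert problem, that in regular cases the limiting mean
eigenvalue density of $M_1$ is given by a vector equilibrium problem for three
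measures. We give a direct proof. It rests on an exact representation of the mean
density by a Coulomb gas with three types of particles, one for each measure.
The density converges at every real point, with no regularity assumption and no
restriction on the size of the matrices.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of results}

\subsection{Hermitian two matrix model}

Let $V$ be a non-constant even real polynomial with positive leading coefficient, and let
\[ W(y)=\tfrac14y^4+\tfrac{\alpha}{2}y^2,\qquad \alpha\in\R,\qquad \tau>0. \]
We draw two $n\times n$ Hermitian matrices from the probability measure proportional to
\[ \exp\bigl(-n\Tr(V(M_1)+W(M_2)-\tau M_1M_2)\bigr)\,dM_1\,dM_2 . \]
By \cite{ErcMcL} there are unique monic polynomials $p_k$, $q_k$ of degree $k$, depending
on $n$, such that
\begin{equation}\label{eq:biorth}
 \int_\R p_k(x)\widetilde q_l(x)\,dx=h_k^2\delta_{k,l},\qquad
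 \widetilde q_l(x)=\int_\R q_l(y)e^{-n(V(x)+W(y)-\tau xy)}\,dy,
\end{equation}
with $h_k\ne0$. By \cite{EynMeh} the mean eigenvalue density of $M_1$ is
$\frac1nK_{11}^{(n)}(x,x)$, where
\[ K_{11}^{(n)}(x_1,x_2)=\sum_{k=0}^{n-1}h_k^{-2}p_k(x_1)\widetilde q_k(x_2). \]
Our subject is the limit of this density as $n\to\infty$.

\subsection{Background}

Guionnet \cite{Gui} proved that a weak limit exists. Its description by a vector
equilibrium problem is due to Duits and Kuijlaars \cite{DuiKui} and Mo \cite{Mo} for
$\alpha=0$, and to Duits, Kuijlaars and Mo \cite{DKM} for all $\alpha$. These papers use
the Riemann-Hilbert method. For quadratic $V$ the same equilibrium problem was derived
from recurrence coefficients in \cite{DGK}. The survey \cite{DKM2} predicts that the
result of \cite{DKM} extends to the singular cases, and asks for a direct passage from
the eigenvalue distribution to the equilibrium problem.

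The work closest to ours in method is that of Hardy and Kuijlaars \cite{HK2} on a
non-centered Wishart matrix. They use a Nikishin system of Bessel weights to write the
eigenvalues as part of a Coulomb gas with two types of particles. The second type lives on
the zeros of a Bessel function, and this explains an upper constraint. Such enlarged
ensembles appear for general Nikishin systems in \cite{Kui}. The two matrix model is
listed among the open problems in \cite{HK2}. We find the required structure after separating even and odd
functions, a device known for one matrix models \cite{For,EdeLaC}.

\subsection{Vector equilibrium problem}

We write $I(\mu,\nu)=\iint\log\frac1{|x-y|}\,d\mu(x)d\nu(y)$ and $I(\nu)=I(\nu,\nu)$, and
we say that $\nu$ has finite energy if the latter integral converges absolutely. The
problem of \cite{DKM} has three ingredients.

\paragraph{External field $V_1$:}
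Put $\theta_1(x)=\max_{s\in\R}(\tau xs-W(s))$ and $V_1=V-\theta_1$.

\paragraph{External field $V_3$:}
Put $x^*=\frac2\tau(\max(-\alpha,0)/3)^{3/2}$. For $|x|<x^*$ the function
$s\mapsto W(s)-\tau xs$ has two local minima and one local maximum, and $V_3(x)$ is the
height of the maximum above the higher minimum. For $|x|\ge x^*$ put $V_3(x)=0$.

\paragraph{The constraint $\sigma_2$:}
This is the measure on $i\R$ with density
$\frac\tau\pi\max\{\Re s : s^3+\alpha s=\tau z\}$ with respect to $|dz|$.

\medskip
The vector equilibrium problem asks for the minimum of
\begin{equation}\label{eq:E}
 E(\nu)=\sum_{j=1}^3I(\nu_j)-\sum_{j=1}^2I(\nu_j,\nu_{j+1})+\int V_1\,d\nu_1+\int V_3\,d\nu_3
\end{equation}
over measures $\nu_1,\nu_2,\nu_3$ of finite energy on $\R$, $i\R$, $\R$, with masses
$1,\frac23,\frac13$ and with $\nu_2\le\sigma_2$.

\begin{theorem}\label{theo:1}
There is exactly one minimizer $\mu=(\mu_1,\mu_2,\mu_3)$. It is invariant under $z\mapsto-z$.
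\end{theorem}

This is part of \cite[Theorem 1.1]{DKM}, whose existence proof was completed in \cite{HK1}.
We include a proof, since it comes with the estimates that we need later.

\subsection{Limiting mean eigenvalue distribution}

\begin{theorem}\label{theo:2}
For all $V$, $\alpha$, $\tau$ as above, the limit
$\rho_1(x)=\lim_{\delta\to0}\frac1{2\delta}\mu_1([x-\delta,x+\delta])$
exists for every $x\in\R$. It is a density of $\mu_1$, it is continuous on
$\R\setminus\{0\}$, and
\begin{equation}\label{eq:main}
 \lim_{n\to\infty}\frac1nK_{11}^{(n)}(x,x)=\rho_1(x)\qquad\text{for every }x\in\R .
\end{equation}
In particular, the mean eigenvalue distribution of $M_1$ tends to $\mu_1$ in total variation.
\end{theorem}

This contains the main result of \cite{DKM}, Theorem 1.4, also in its pointwise form.
That theorem assumes that $(V,W,\tau)$ is regular and that $n$ is divisible by $3$, and we
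need neither assumption. We do not use or reprove the other results of \cite{DKM}, such as
the shape of the supports, the spectral curve, and the sine and Airy limits stated there.

\subsection{About the proof of Theorem \ref{theo:2}}

The proof has three steps.

First, the even and the odd part of $K_{11}^{(n)}$ are each given by a positive Coulomb gas
with three types of particles (Section~\ref{sec:gas}). The second type sits on the zeros of
a Pearcey integral. The weight of the third type comes from a Wronskian that has no zeros in
the upper half plane (Section~\ref{sec:pearcey}).

Second, the gas concentrates at $\mu$ (Section~\ref{sec:conc}). We follow the large deviation
scheme of \cite{BenGui,HK2}. The attraction in \eqref{eq:E} and the lack of confinement are
handled by one identity, which writes $E$ as a sum of non-negative terms and external fields
(Section~\ref{sec:energy}). At this point weak convergence is proved.

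Third, when the other particles are frozen, those of the first type form the even or odd part
of a one matrix model. Two estimates for orthogonal polynomials (Section~\ref{sec:op}) then
turn weak convergence into \eqref{eq:main} (Section~\ref{sec:final}).

Beyond textbook analysis and the formula for the mean density, we use two known facts.
\begin{enumerate}
\item[(F1)] For $a>0$ and $b\in\R$, the entire function $\int_\R e^{-as^4-bs^2+izs}ds$ has
only real zeros. This is due to P\'olya \cite{Pol}; see also \cite[Section 2]{NewWu}.
\item[(F2)] If $\nu\ne\nu'$ have equal mass and finite energy, then $I(\nu,\nu')$ is finite
and $I(\nu-\nu')>0$. See \cite[Proposition 3.1]{HK1}, applied on the Riemann sphere.
\end{enumerate}
The letters $c$ and $C$ denote positive constants that do not depend on $n$.

\section{Preliminaries on Pearcey integrals}\label{sec:pearcey}

\subsection{The cubic equation}

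The equation $s^3+\alpha s=\tau z$ can have a real root only for $z\in\R$, and an imaginary
root only for $z\in i\R$. By counting roots for large $z$, we find exactly one root $s_1(z)$ with
$\Re s_1>0$ when $\Re z>0$, and exactly one root $s_3(z)$ with $\Im s_3<0$ when $\Im z>0$.
Both are analytic and extend continuously to the closed half planes. The functions
$\theta_j=\tau zs_j-W(s_j)$ satisfy $\theta_j'=\tau s_j$, and on $[0,\infty)$ this
$\theta_1$ is the one defined above.

For $x>x^*$, the roots are $s_1(x)$ and the non-real pair $s_3(x)$, $\overline{s_3(x)}$.
For $0\le x<x^*$ all roots are real, and $s_3'=\tau/W''(s_3)$ must be negative, so that
$s_3(x)$ is the local maximum of $W(s)-\tau xs$. The sum of $\tau xs-W(s)$ over the three
roots is $\alpha^2/2$. In both cases we get
\begin{equation}\label{eq:V3}
 \theta_1(x)+2\Re\theta_3(x)=\tfrac12\alpha^2-V_3(x),\qquad x\ge0.
\end{equation}

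We write $\widehat\nu$ for the image of a measure $\nu$ under $z\mapsto|z|$, and we put
$\sigma=\widehat\sigma_2$. The density of $\sigma$ is $\frac{2\tau}\pi\Re s_1(iy)$. It is
continuous on $[0,\infty)$ and comparable to $y^{1/3}$ for large $y$.

\subsection{The Nikishin property}

Let $D=\frac1{n\tau}\frac d{dz}$. The Pearcey integral
\begin{equation}\label{eq:phi}
 \varphi(z)=\int_\R e^{-n(W(s)-\tau zs)}ds\qquad\text{satisfies}\qquad
 D^3\varphi+\alpha D\varphi=\tau z\varphi .
\end{equation}
It is even and entire, of order at most $4/3$. By (F1) and Hadamard's theorem,
\begin{equation}\label{eq:product}
 \varphi(z)=\varphi(0)\prod_{y\in\Y}(1+z^2/y^2),\qquad \Y\subset(0,\infty).
\end{equation}
Laplace's method gives $\frac1n\log\varphi\to\theta_1$ uniformly on bounded subsets of $\R$.
Estimating $n-1$ of the $n$ factors $e^{\tau xs-W(s)}$ by their maximum gives
\begin{equation}\label{eq:phibound}
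 \log\varphi(x)\le n\theta_1(x)+C(1+x^2),\qquad x\in\R .
\end{equation}
Everything else that we need about $\varphi$ is in the next proposition.

\begin{proposition}\label{prop:pearcey}
The zeros of $\varphi$ are simple. There is a positive continuous function $w=w_n$ on
$[0,\infty)$ such that
\[ T(\eta)=\int_0^\infty\frac{w(z)\,dz}{\eta+z^2},\qquad
   A(t)=\sum_{y\in\Y}\frac1{t+y^2},\qquad B(t)=\sum_{y\in\Y}\frac{T(y^2)}{t+y^2} \]
have the following properties.
\begin{enumerate}
\item[\rm(a)] $T(1)\le C$, and $\frac1n\log w\to-V_3$ uniformly on bounded sets.
\item[\rm(b)] $xA(x^2)\le Cn(1+x^{1/3})$ for $x\ge0$, and
$\frac2n\sum_{y\in\Y}\delta_y\to\sigma$ vaguely. For each $R$ there is $c>0$ such that the
points of $\Y\cup\{0\}$ in $[0,R]$ are at least $c/n$ apart.
\item[\rm(c)] For real $x$,
\[ \frac{\varphi'(x)}{\varphi(x)}=2xA(x^2),\qquad
   \frac{\varphi''(x)}{\varphi(x)}=\frac{\varphi''(0)}{\varphi(0)}+\frac{4n\tau}\pi x^2B(x^2). \]
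\end{enumerate}
\end{proposition}

\subsection{A Wronskian without zeros}

Let $\chi$ be the integral in \eqref{eq:phi} taken from $i\infty$ to $0$ and then from $0$ to
$+\infty$. It solves the same differential equation. Put $u=\varphi D\chi-\chi D\varphi$. Then
$Du=\varphi D^2\chi-\chi D^2\varphi$ and $D^2u+\alpha u=D\varphi\, D^2\chi-D\chi\, D^2\varphi$.
Hence
\begin{gather}
 D^3u+\alpha Du=-\tau zu,\label{eq:adjoint}\\
 u\,D^2\varphi-Du\,D\varphi+(D^2u+\alpha u)\varphi=0.\label{eq:second}
\end{gather}
Both rays contribute a positive amount to $\chi'(0)$, so $u(0)>0$. From
$\overline{\chi(-\bar z)}=\varphi(z)-\chi(z)$ we get $\overline{u(-\bar z)}=u(z)$. Thus $u$ is
real on $i\R$ and $|u|$ is even on $\R$. We set
\[ f_1=D\varphi/\varphi,\qquad f_3=-Du/u . \]

\begin{lemma}\label{lem:u}
For $\Im z\ge0$ we have $u(z)\ne0$ and $\Im f_3(z)<0$. On $\R$, the function $w=-\Im f_3$ is a
positive multiple of $\varphi/|u|^2$.
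\end{lemma}

\begin{proof}
Fix $x$ and let $y\to+\infty$. All derivatives of $\chi$ stay bounded at $x+iy$, and those of
$\varphi$ tend to zero by the Riemann-Lebesgue lemma. So $u$ and its derivatives tend to zero. Put
\[ \Phi=-\Re(\bar u\,D^2u)-\tfrac12|Du|^2-\tfrac\alpha2|u|^2 . \]
By \eqref{eq:adjoint} we have $\partial_y\Phi=-n\tau^2y|u|^2$, and therefore
\begin{equation}\label{eq:Phi}
 \Phi(x+iy_0)=n\tau^2\int_{y_0}^\infty y\,|u(x+iy)|^2\,dy>0,\qquad y_0\ge0.
\end{equation}
Since $\Phi\le0$ at a zero of $u$, there is no zero in the closed upper half plane.

On $\R$ the function $\bar\chi$ also solves \eqref{eq:phi}. By Jacobi's identity, the Wronskian
of $u,\bar u$ is a constant times $\varphi$ times the Wronskian of $\varphi,\chi,\bar\chi$.
The last one is constant, as \eqref{eq:phi} has no second order term. Hence
$w=\kappa\varphi/|u|^2$ with $\kappa\in\R$.

The function $u$ has order at most $4/3$, so $u'/u=\mathrm{const}+\sum_\zeta\frac z{\zeta(z-\zeta)}$,
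summed over its zeros, and $\sum|\zeta|^{-3/2}<\infty$. For $z=re^{i\vartheta}$ with
$0<\vartheta<\pi$ we have $|z-\zeta|\ge\max(r,|\zeta|)\sin\vartheta$. For fixed $n$ this gives
$f_3(z)=O(r^{1/2}/\sin\vartheta)$ as $r\to\infty$. In the upper half disk of radius $r$, the harmonic
measure seen from a fixed point is $O(r^{-1}\sin\vartheta)\,d\vartheta$ on the arc. So the arc
contributes $O(r^{-1/2})$, and $\Im f_3$ has the weak sign of $-\kappa$ in the whole upper half plane.
Finally $\frac d{dy}\log|u(iy)|=n\tau\Im f_3(iy)$ and $u(iy)\to0$. This forces $\kappa>0$, and then
$\Im f_3<0$ by the maximum principle.
\end{proof}

By \eqref{eq:product}, $f_1$ maps the right half plane to itself. By the lemma, $f_3$ maps the
upper half plane to the lower one. This takes the place of a saddle point analysis.

\begin{lemma}\label{lem:riccati}
Let $j\in\{1,3\}$, let $z$ lie in the half plane of $f_j$, and let $\delta$ be its distance
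to the boundary. Then
\[ |f_j(z)|\le C\Bigl(1+|z|^{1/3}+\frac1{n\delta}\Bigr),\qquad |Df_j(z)|\le\frac C{n\delta}|f_j(z)|. \]
Moreover $f_j\to s_j$ locally uniformly in the open half plane.
\end{lemma}

\begin{proof}
By Schwarz's lemma, $|f_j|\le3|f_j(z)|$ within distance $\delta/2$ of $z$. So
$|D^kf_j|\le C(n\delta)^{-k}|f_j|$ for $k=1,2$. Equations \eqref{eq:phi} and \eqref{eq:adjoint} read
\[ f_j^3+\alpha f_j-\tau z=\mp3f_jDf_j-D^2f_j . \]
The bound on $f_j$ follows. The right-hand side then tends to zero locally uniformly, and $s_j$ is
the only root in the closure of the target half plane.
\end{proof}

\subsection{Proof of Proposition \ref{prop:pearcey}}

The zeros of $\varphi$ are simple, since $\varphi$ is even and solves the second order equation
\eqref{eq:second}, which is non-singular in the upper half plane. When positive harmonic functions
converge, their Herglotz measures converge vaguely. Applied to $\Re f_1$ and $-\Im f_3$, this gives
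\begin{equation}\label{eq:vague}
 \frac2n\sum_{y\in\Y}\delta_y\to\sigma,\qquad w(x)\,dx\to|\Im s_3(x)|\,dx .
\end{equation}

\subsubsection*{Proof of part (a)}
By Lemma~\ref{lem:riccati}, the Herglotz representation of $-\Im f_3$ has no linear term. As $w$ is
even and $f_3(iy)$ is imaginary, it says that
\begin{equation}\label{eq:f3T}
 f_3(iy)=-\frac{2iy}\pi\,T(y^2),\qquad y>0.
\end{equation}
In particular $T(1)\le C$.

Multiply $u$ by a positive constant so that $\frac1n\log|u(i)|=-\Re\theta_3(i)$. By
Lemma~\ref{lem:riccati}, $\frac1n\log|u|\to-\Re\theta_3$ on compact subsets of the open upper half
plane, and there the vector $U=(u,Du,D^2u)$ satisfies $|U|\le C|u|$. By \eqref{eq:adjoint} and
Gronwall's lemma, $|U(x)|\le e^{Cn\delta}|U(x+i\delta)|$. Since $\delta>0$ is arbitrary, and by
\eqref{eq:Phi}, we have uniformly for bounded real $x$
\[ |U(x)|\le e^{-n\Re\theta_3(x)+o(n)},\qquad
   C|u(x)|\,|U(x)|\ge\Phi(x)\ge e^{-2n\Re\theta_3(x)-o(n)} . \]
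Thus $|u(x)|=e^{-n\Re\theta_3(x)+o(n)}$. By Lemma~\ref{lem:u} and \eqref{eq:V3},
$w=\kappa_ne^{-nV_3+o(n)}$ for some constants $\kappa_n>0$. Integrating over $[x^*+1,x^*+2]$ and
using \eqref{eq:vague}, we find $\kappa_n=e^{o(n)}$. \qed

\subsubsection*{Proof of part (b)}
We have $2A(0)=\varphi''(0)/\varphi(0)\le Cn^2$ by Laplace's method. This gives $\min\Y\ge c/n$, and
the bound on $xA(x^2)$ for $x\le1/n$. For $x\ge1/n$ use $2xA(x^2)=n\tau f_1(x)$ and
Lemma~\ref{lem:riccati}.

Let $y<y'$ be consecutive points of $\Y$ and $h=y'-y$. By \eqref{eq:second},
Lemma~\ref{lem:riccati} and $y\ge c/n$, the real function $v(t)=\varphi(it)$ satisfies
$|v''|\le\lambda|v'|+\lambda^2|v|$ on $[y,y']$, with $\lambda=Cn(1+y')^{1/3}$. Both $v$ and $v'$
have a zero in this interval, so $\max|v'|\le(h\lambda+h^2\lambda^2)\max|v'|$. This classical
argument of de la Vall\'ee Poussin yields
\begin{equation}\label{eq:spacing}
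 y'-y\ge\frac c{n(1+y')^{1/3}} .
\end{equation}
Together with \eqref{eq:vague} this proves part (b). \qed

\subsubsection*{Proof of part (c)}
The first formula follows from \eqref{eq:product}. For the second, fix $n$, write
$\varphi(x)=F(t)$ with $t=x^2$, and let $\eta=y^2$ and $\eta'=y'^2$ run over the squares of $\Y$.
The sum $\sum_{\eta'\ne\eta}|\eta'-\eta|^{-1}$ is bounded in $\eta$. Indeed, the terms with $y'>2y$
contribute at most $2A(0)$, and by \eqref{eq:spacing} the others contribute $O(y^{-2/3}\log y)$
for large $y$. We may therefore rearrange:
\[ \frac{F''(t)}{F(t)}=\sum_{\eta\ne\eta'}\frac1{(t+\eta)(t+\eta')}
   =\sum_\eta\frac1{t+\eta}\sum_{\eta'\ne\eta}\frac2{\eta'-\eta}. \]
Since $\varphi''=2F'+4tF''$, it follows that
$\varphi''/\varphi=\mathrm{const}+t\sum_\eta b_\eta/(t+\eta)$ with bounded $b_\eta$. Comparing the
residue at $t=-\eta$ with that of $\varphi'/(x\varphi)=2A(t)$, and using \eqref{eq:second} and
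\eqref{eq:f3T}, we get
\[ b_\eta=\frac{2\varphi''(iy)}{iy\,\varphi'(iy)}=-\frac{2n\tau f_3(iy)}{iy}=\frac{4n\tau}\pi T(\eta). \]
This is the second formula. \qed

\section{Proof of Theorem \ref{theo:1}}\label{sec:energy}

\subsection{The energy as a sum of positive terms}

For $a,b>0$ define the non-negative kernels
\[ k_\pm(a,b)=\pm\frac12\log\Bigl(1\pm\frac{\min(a,b)^2}{\max(a,b)^2}\Bigr), \]
so that
\begin{equation}\label{eq:split}
 \tfrac12\log|a^2\pm b^2|=\log\max(a,b)\pm k_\pm(a,b).
\end{equation}
We put $k_\pm=0$ if an argument is $0$ or $\infty$. Then $k_\pm$ is lower semicontinuous on
$[0,\infty]^2$. We also use the positive definite form
\begin{equation}\label{eq:q}
\begin{aligned}
 \q(N)&=N_1^2+N_2^2+N_3^2-N_1N_2-N_2N_3\\
 &=\tfrac12\bigl(N_1^2+(N_1-N_2)^2+(N_2-N_3)^2+N_3^2\bigr).
\end{aligned}
\end{equation}
Given three measures $\nu_j$ on $[0,\infty]$ with masses $m_j$, let
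\[ N_j(r)=\nu_j([0,r])\quad\text{for }r<1,\qquad N_j(r)=\nu_j((r,\infty])\quad\text{for }r\ge1, \]
and $d_j=2m_j-m_{j-1}-m_{j+1}$, where $m_0=m_4=0$. We have
$-\log\max(a,b)=\int_0^\infty(1_{a\le r}1_{b\le r}-1_{r\ge1})\frac{dr}r$ and
$\q(m-N)=\q(m)-\sum d_jN_j+\q(N)$. Hence
\begin{multline}\label{eq:max}
 -\sum_{j=1}^3\iint\log\max(a,b)\,d\nu_jd\nu_j+\sum_{j=1}^2\iint\log\max(a,b)\,d\nu_jd\nu_{j+1}\\
 =\int_0^\infty\q(N(r))\frac{dr}r-\sum_{j=1}^3d_j\int\log^+a\,d\nu_j(a)
\end{multline}
whenever the integrals on the left converge absolutely. The masses $(1,\frac23,\frac13)$ give
$d=(\frac43,0,0)$. So we put $\widetilde V_1=V_1-\frac43\log^+$, which grows at least
quadratically, and define
\begin{multline}\label{eq:J}
 J(\nu)=\int_0^\infty\q(N(r))\frac{dr}r+\sum_{j=1}^3\iint k_-\,d\nu_jd\nu_j
 +\sum_{j=1}^2\iint k_+\,d\nu_jd\nu_{j+1}\\+\int\widetilde V_1\,d\nu_1+\int V_3\,d\nu_3 .
\end{multline}
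By \eqref{eq:split} and \eqref{eq:max}, $E(\nu)=J(\widehat\nu)$ for every symmetric competitor
$\nu$ in the vector equilibrium problem.

We regard $J$ as a function on the weakly compact space $\mathcal M$ of triples of measures on
$[0,\infty]$ with masses at most $2$. Define $J_M$ by restricting the first integral in \eqref{eq:J}
to $[1/M,M]$, replacing $\widetilde V_1$ by $\min(\widetilde V_1,M)$, and replacing $k_\pm$ by
continuous non-negative kernels on $[0,\infty]^2$ that increase to $k_\pm$ as $M\to\infty$. Then
$J_M$ is continuous and $J_M\uparrow J$. In particular $J$ attains its minimum on the closed set
\[ \mathcal A=\{\nu\in\mathcal M:\ \text{the masses are }1,\tfrac23,\tfrac13,\text{ and }
   \nu_2\le\sigma\text{ on }[0,\infty)\}. \]
The minimum is finite. A triple with $J(\nu)<\infty$ has no mass at $0$ or $\infty$.

\subsection{Truncation}

\begin{lemma}\label{lem:trunc}
Let $\nu\in\mathcal A$ with $J(\nu)<\infty$, and let $g(r)=\sum_j\nu_j((r,\infty))$. For all
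large $R$ there is $\nu^R\in\mathcal A$, supported in $[0,R]$, with
\[ J(\nu^R)\le J(\nu)-c\int_R^\infty g(r)^2\frac{dr}r+\frac CR\int_0^Rg(r)^2\,dr . \]
In particular $\limsup_{R\to\infty}J(\nu^R)\le J(\nu)$.
\end{lemma}

\begin{proof}
Let $\omega$ be the restriction of $\sigma-\nu_2$ to $[R/2,R]$, divided by its mass. For large $R$
this mass exceeds $1$ and $\omega$ has density at most $C/R$. Put
$\nu_j^R=\nu_j|_{[0,R]}+\nu_j((R,\infty))\,\omega$. Then $\nu^R\in\mathcal A$. Let
$\bar g=\frac1R\int_0^Rg$, so that $g(R)\le g(R/2)\le2\bar g$.

We compare the terms of \eqref{eq:J}. The field terms do not increase, as $\widetilde V_1$ is
eventually increasing and $V_3$ is eventually zero. In the first term, the part $r\ge R$ disappears,
and it was at least $c\int_R^\infty g^2\,dr/r$. The part $R/2\le r<R$ is at most $C\bar g^2$, and
the rest is unchanged. For $b\le R$ we have $\int k_\pm(a,b)\,d\omega(a)\le Cb/R$, and
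$\int(b/R)\,d\nu_j^R(b)\le\bar g$. So the kernel terms increase by at most $Cg(R)\bar g$.
Finally $\bar g^2\le\frac1R\int_0^Rg^2$.
\end{proof}

\subsection{Existence and uniqueness of the minimizer}

Let $\nu$ minimize $J$ on $\mathcal A$. We bound its tails by the hole filling argument of
elliptic regularity theory. The function
\[ \Gamma(R)=\frac1R\int_0^Rg^2\,dr+\int_R^\infty g^2\frac{dr}r
   \qquad\text{has}\qquad -R\,\Gamma'(R)=\frac1R\int_0^Rg^2\,dr . \]
Lemma~\ref{lem:trunc} gives $\Gamma\le-CR\,\Gamma'$ for large $R$, whence
$g(R)^2\le\Gamma(R)\le CR^{-c}$. Together with $J(\nu)<\infty$, this shows that the symmetric
measures $\mu_j$ with $\widehat\mu_j=\nu_j$ have finite energy. So $\mu$ minimizes $E$ among symmetric
competitors.

By (F2) and the second line of \eqref{eq:q}, $E$ is strictly convex. It is also invariant under
$z\mapsto-z$, so symmetrization does not increase it. Hence $\mu$ is the only minimizer of $E$.
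This proves Theorem~\ref{theo:1}. It also shows that $\widehat\mu$ is the only minimizer of $J$ on
$\mathcal A$. \qed

\section{A Coulomb gas}\label{sec:gas}

\subsection{Even and odd parts}

By uniqueness, $p_k$ and $q_k$ have the parity of $k$, and so has
$\widetilde q_k=e^{-nV}q_k(D)\varphi$. Fix $\eps\in\{0,1\}$. Let $k$ run over the integers in
$[0,n)$ with $k\equiv\eps \pmod 2$, let $m_1$ be their number, and put
\begin{equation}\label{eq:Keps}
 K^\eps(x)=\sum_kh_k^{-2}p_k(x)\widetilde q_k(x),\qquad\text{so that}\quad
 K_{11}^{(n)}(x,x)=K^0(x)+K^1(x).
\end{equation}
By \eqref{eq:biorth} and parity, these $p_k$ and $2h_k^{-2}\widetilde q_k$ are biorthonormal on
$[0,\infty)$. Expanding the determinants shows that
\begin{equation}\label{eq:sector}
 \frac1{m_1!}\det\bigl[p_k(x_i)\bigr]\det\bigl[2h_k^{-2}\widetilde q_k(x_i)\bigr]
\end{equation}
has integral $1$ over $[0,\infty)^{m_1}$, and that its integral over $x_2,\dots,x_{m_1}$ is
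$2K^\eps(x_1)/m_1$ for every $x_1\ge0$. By row operations, \eqref{eq:sector} is a constant multiple of
\begin{equation}\label{eq:sector2}
 \Delta(x^2)\,\det\bigl[\varphi^{(k)}(x_i)\bigr]\prod_ix_i^\eps e^{-nV(x_i)} .
\end{equation}
Here $\Delta$ is the Vandermonde determinant and $x^2=(x_1^2,\dots,x_{m_1}^2)$.

\subsection{Three types of particles}

Put $m_2=\lfloor(2m_1+\eps)/3\rfloor$ and $m_3=\lfloor(m_2+1-\eps)/2\rfloor$.

\begin{proposition}\label{prop:gas}
There is $Z\in(0,\infty)$ such that \eqref{eq:sector} is obtained from
\begin{multline}\label{eq:gas}
 \frac1Z\,\frac{\Delta(x^2)^2\,\Delta(y^2)^2\,\Delta(z^2)^2}
 {\prod_{i,j}(x_i^2+y_j^2)\prod_{j,k}(y_j^2+z_k^2)}\\
 \times\prod_{i=1}^{m_1}x_i^{2\eps}e^{-nV(x_i)}\varphi(x_i)
 \prod_{j=1}^{m_2}y_j^{2-2\eps}\prod_{k=1}^{m_3}z_k^{2\eps}w(z_k)
\end{multline}
by summing over $y\in\Y^{m_2}$ and integrating over $z\in(0,\infty)^{m_3}$.
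\end{proposition}

The proof applies the following identity twice. The computation is that of
\cite[Proposition 2.4]{HK2}, where it is traced to Coussement and Van Assche.

\begin{lemma}\label{lem:cauchy}
Let $\phi_k(t)=t^{e_k}\int\frac{g_k(s)\,d\lambda(s)}{t+s}$ for $k=1,\dots,l$, with integers
$0\le e_k\le m-l$. Suppose that the integrals converge absolutely at $t_1,\dots,t_m$. Then
\begin{multline*}
 \det\bigl[1,t_i,\dots,t_i^{m-l-1},\phi_1(t_i),\dots,\phi_l(t_i)\bigr]_{i=1}^m\\
 =\pm\frac1{l!}\int\frac{\Delta(t)\Delta(s)}{\prod_{i,j}(t_i+s_j)}
 \det\bigl[s_j^{e_k}g_k(s_j)\bigr]\,d\lambda(s_1)\cdots d\lambda(s_l),
\end{multline*}
with a sign that does not depend on $t$.
\end{lemma}

\begin{proof}
Take the integrals out of the determinant, with variable $s_k$ in the column of $\phi_k$. As
$(t^{e_k}-(-s_k)^{e_k})/(t+s_k)$ is a polynomial in $t$ of degree less than $m-l$, we may replace
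$t^{e_k}$ by $(-s_k)^{e_k}$. What remains is the Cauchy-Vandermonde determinant, which equals
$\pm\Delta(t)\Delta(s)/\prod(t_i+s_j)$. Now average over the permutations of $s$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gas}]
Let $\varphi_{3a+b}=x^a\varphi^{(b)}$ for $a\ge0$ and $b=0,1,2$. By \eqref{eq:phi}, $\varphi_k'$ is a
non-zero multiple of $\varphi_{k+1}$ plus a combination of $\varphi_{k-1}$ and $\varphi_{k-3}$.
So in \eqref{eq:sector2} we may replace $\varphi^{(k)}$ by $\varphi_k$, up to a constant factor.
Take out the factors $x_i^\eps\varphi(x_i)$ and put $t=x^2$. By Proposition~\ref{prop:pearcey}(c)
and row operations, we are left with the determinant of the first $m_1$ functions in the list
\[ \begin{array}{ll}
 1,\ tB,\ tA,\ t,\ t^2B,\ t^2A,\ \dots&\text{if }\eps=0,\\[2pt]
 A,\ 1,\ tB,\ tA,\ t,\ t^2B,\ \dots&\text{if }\eps=1 .
\end{array} \]
Exactly $m_2$ of these contain $A$ or $B$, and the power of $t$ in each of them is at most the number
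of monomials before it. So Lemma~\ref{lem:cauchy} applies, with the counting measure in
$\eta=y^2$, $y\in\Y$. The new determinant is that of the first $m_2$ functions in the list
\[ \begin{array}{ll}
 \eta\cdot(T,\ 1,\ \eta T,\ \eta,\ \dots)&\text{if }\eps=0,\\[2pt]
 1,\ \eta T,\ \eta,\ \eta^2T,\ \dots&\text{if }\eps=1 .
\end{array} \]
Exactly $m_3$ of these contain $T$. Take out $\prod\eta_j^{1-\eps}$ and apply
Lemma~\ref{lem:cauchy} again, with $s=z^2$ and $d\lambda=w(z)\,dz$. The last determinant is
$\Delta(z^2)\prod z_k^{2\eps}$. Collecting the factors gives \eqref{eq:gas} up to a constant. The
constant is positive because \eqref{eq:sector} has integral $1$.
\end{proof}

We write $\mathbb P_\eps$ and $\mathbb E_\eps$ for the probability measure \eqref{eq:gas} and its
expectation. We shall need the integers
\[ \beta_2=2m_2-m_1-m_3+1-\eps,\qquad \beta_3=2m_3-m_2+\eps . \]
For $m_1\equiv0,1,2\pmod3$, the pair $(\beta_2,\beta_3)$ equals $(1,0),(0,0),(0,1)$ if $\eps=0$,
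and $(0,1),(1,0),(0,0)$ if $\eps=1$.

\section{Convergence of the empirical measures}\label{sec:conc}

Let $L=\bigl(\frac2n\sum\delta_{x_i},\frac2n\sum\delta_{y_j},\frac2n\sum\delta_{z_k}\bigr)\in\mathcal M$.

\begin{proposition}\label{prop:conc}
If $\mathcal F\subset\mathcal M$ is closed and $\widehat\mu\notin\mathcal F$, then
$\mathbb P_\eps(L\in\mathcal F)\le e^{-cn^2}$ for large $n$.
\end{proposition}

\subsection{Lower bound for $Z$}

By Proposition~\ref{prop:pearcey}(b), for $y\in\Y\cup\{0\}$ in a bounded set and $0<\eta<\frac12$,
\begin{equation}\label{eq:ui}
 \frac1n\sum_{b\in\Y,\ 0<|b-y|<\eta}\log\frac1{|b-y|}\le C\eta\log\frac1\eta .
\end{equation}
So logarithmic singularities do not obstruct weak limits of sums over subsets of $\Y$.

Let $\nu=\widehat\mu^R$ be as in Lemma~\ref{lem:trunc}. We choose $m_2$ distinct points $y_j$ of
$\Y\cap[0,R+1]$ with $L_2\to\nu_2$. To do so, cut $[0,R]$ into intervals $I$ whose length tends to
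zero slowly, and take $\min(\lfloor\frac32m_2\nu_2(I)\rfloor,\#(\Y\cap I))$ points from each. By
\eqref{eq:vague} and $\nu_2\le\sigma$ only $o(n)$ points are missing, and we take these from
$(R,R+1]$. By \eqref{eq:ui},
\begin{gather*}
 \frac4{n^2}\log\Bigl(\Delta(y^2)^2\prod_jy_j^{2-2\eps}\Bigr)\to\iint\log|a^2-b^2|\,d\nu_2\,d\nu_2,\\
 \frac2n\sum_j\log(a^2+y_j^2)\to\int\log(a^2+b^2)\,d\nu_2(b),
\end{gather*}
the latter uniformly for bounded $a\ge0$.

We keep only this $y$ in the sum for $Z$. The integrals over $x$ and $z$ then decouple, and
their external fields converge uniformly on bounded sets. In the variables $t=x^2$ and $t=z^2$
we apply to each the standard bound
\[ \liminf_{m\to\infty}\frac1{m^2}\log\int_{[0,R^2+1]^m}\Delta(t)^2\prod_it_i^{\eps-1/2}e^{-mh(t_i)}\,dt
   \ge-I(\lambda)-\int h\,d\lambda . \]
It holds for continuous $h$ and probability measures $\lambda$ on $[0,R^2]$ of finite energy.
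Indeed, for a bounded density on $[0,R^2+1]$ it is Jensen's inequality. In general one convolves
$\lambda$ with the uniform law on a short interval $[0,\eta]$, which does not increase $I$, by convexity.

The result is $Z\ge\exp(-\frac{n^2}2J(\widehat\mu^R)-o(n^2))$. Letting $R\to\infty$, we obtain
\begin{equation}\label{eq:lower}
 Z\ge\exp\bigl(-\tfrac{n^2}2J(\widehat\mu)-o(n^2)\bigr).
\end{equation}

\subsection{Upper bound for the density}

Let $\Lambda$ be the product measure in which each $x_i$, $y_j$, $z_k$ has, respectively, the measure
\[ \frac{dx}{\max(1,x)^2},\qquad\sum_{y\in\Y}\frac{\delta_y}{\max(1,y)^2},\qquad
   \frac{w(z)e^{nV_3(z)}\,dz}{\max(1,z)^2}. \]
Its total mass is at most $e^{o(n^2)}$ by Proposition~\ref{prop:pearcey}(a),(b).

Apply \eqref{eq:split} and \eqref{eq:max} to the counting measures $\frac n2L$, so that $N(r)$ is now
a vector of integers. The diagonal terms are present in \eqref{eq:max} and absent in \eqref{eq:gas},
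which gives a factor $a^{-2}=\max(1,a)^{-2}\min(1,a)^{-2}$ for each particle $a$. In the powers
$x_i^{2\eps}$, $y_j^{2-2\eps}$, $z_k^{2\eps}$ we replace $a$ by $\max(1,a)$. It follows that the
density of $Z\,\mathbb P_\eps$ with respect to $\Lambda$ is at most $e^{-\mathcal H}$, where
\begin{multline*}
 \mathcal H=2\int_0^\infty\bigl(\q(N(r))-\ell(r)\bigr)\frac{dr}r+2\mathcal K+n\sum_kV_3(z_k)\\
 +\sum_i\bigl(nV(x_i)-\log\varphi(x_i)-2(2m_1-m_2+\eps)\log^+x_i\bigr).
\end{multline*}
Here $\ell=N_1+N_2+N_3$ for $r<1$ and $\ell=\beta_2N_2+\beta_3N_3$ for $r\ge1$. The term
$\mathcal K$ is the sum of $k_-$ over ordered pairs of distinct particles of one type, plus the sum
of $k_+$ over the pairs $(x_i,y_j)$ and $(y_j,z_k)$.

The integrand $\q(N)-\ell$ is non-negative at both ends. For $r\ge1$ this follows from the values of
$(\beta_2,\beta_3)$, because for integer vectors \eqref{eq:q} gives
\[ \q(N)\ge\tfrac12\bigl(N_1+|N_1-N_2|+|N_2-N_3|+N_3\bigr)\ge\max_jN_j . \]
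For $r<c/n$ we have $N_2=0$, so $\q(N)=N_1^2+N_3^2\ge\ell$. On the remaining range, $\ell$
contributes $O(n\log n)$. By \eqref{eq:phibound}, each term of the sum over $i$ is at least
$(n-C)\widetilde V_1(x_i)-C$. For fixed $M$ the diagonal terms of the truncated kernels cost $O(n)$.
Hence, uniformly over configurations,
\begin{equation}\label{eq:upper}
 \mathcal H\ge\tfrac{n^2}2J_M(L)-O(n\log n).
\end{equation}

\subsection{Proof of Proposition \ref{prop:conc}}

We have $J>J(\widehat\mu)$ on the compact set $\mathcal F\cap\mathcal A$. Since the continuous
functions $J_M$ increase to $J$, there are $M$ and $c$ with $J_M>J(\widehat\mu)+4c$ on that set.
The $y_j$ are distinct, so by \eqref{eq:vague} all limit points of the possible values of $L$,
as $n\to\infty$, lie in $\mathcal A$. For large $n$, $L\in\mathcal F$ therefore implies
$J_M(L)>J(\widehat\mu)+3c$. Now integrate $e^{-\mathcal H}$ against $\Lambda$ and use
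\eqref{eq:upper} and \eqref{eq:lower}. \qed

\medskip
The mean of $L_1$ has density $\frac4nK^\eps$. Thus $\frac1nK_{11}^{(n)}(x,x)\,dx\to\mu_1$ weakly.
The rest of the paper deals with pointwise convergence.

\section{Two lemmas on orthogonal polynomials}\label{sec:op}

Let $Q$ be a smooth even function, which may depend on $n$, with
\begin{equation}\label{eq:Qclass}
 |Q'(x)-V'(x)|\le C_0(1+|x|^{1/3}),\qquad x\in\R .
\end{equation}
Let $\psi_k$ be the $k$th orthonormal polynomial for $e^{-nQ}$, multiplied by $e^{-nQ/2}$, and let
$K_N(x,y)=\sum_{k<N}\psi_k(x)\psi_k(y)$. The Christoffel-Darboux formula is
\begin{equation}\label{eq:CD}
 (x-y)K_N(x,y)=a_N\bigl(\psi_N(x)\psi_{N-1}(y)-\psi_{N-1}(x)\psi_N(y)\bigr),
\end{equation}
with $a_N=\int x\psi_N\psi_{N-1}\,dx$. Integration by parts gives $\int xQ'\psi_k^2\,dx=(2k+1)/n$.
Since $xQ'(x)\ge c|x|^d-C$ with $d=\deg V\ge2$, we have
\begin{equation}\label{eq:moments}
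 \int|x|^d\psi_k^2\,dx\le C,\qquad |a_k|\le C,\qquad k\le2n .
\end{equation}
In this section the constants are uniform over all $Q$ that satisfy the stated hypotheses.

\subsection{Points where the field is analytic}

For results of the following type see \cite{Tot,PasShc}. The first two steps of the proof
are adapted from Pastur and Shcherbina \cite{PasShc}.

\begin{lemma}\label{lem:op}
Suppose also that $Q$ is analytic, with $|Q'|\le C_0$, in a fixed disk centered at $x_0\in\R$.
\begin{enumerate}
\item[\rm(a)] We have $K_n(x_0,x_0)\le Cn$ for large $n$.
\item[\rm(b)] If $\frac1nK_n(x,x)\,dx$ has a weak limit, then this limit has a continuous density
$\rho$ near $x_0$, and $\frac1nK_N(x_0,x_0)\to\rho(x_0)$ for $N=n-1,n,n+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Omega$ be the concentric disk of half the radius.

\emph{Step 1: the limiting densities.}
Let $N\le2n$, let $x_1,\dots,x_N$ have density proportional to $\Delta(x)^2\prod e^{-nQ(x_i)}$, and let
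$X=\frac1n\sum(z-x_i)^{-1}$ with $z\notin\R$. Integration by parts gives
$\mathbb EX^2=\frac1n\mathbb E\sum Q'(x_i)/(z-x_i)$. The points are determinantal with kernel $K_N$,
so the variance of $X$ is at most $n^{-2}\int|z-x|^{-2}K_N(x,x)\,dx=O(1/n)$. Hence for $z\in\Omega\setminus\R$,
\begin{gather*}
 \Bigl(\frac1n\int\frac{K_N(x,x)}{z-x}\,dx-\frac{Q'(z)}2\Bigr)^2=R_N(z)+O(1/n),\\
 R_N(z)=\frac{Q'(z)^2}4-\frac1n\int\frac{Q'(z)-Q'(x)}{z-x}K_N(x,x)\,dx .
\end{gather*}
The function $R_N$ is analytic in $\Omega$ and real on $\Omega\cap\R$. By \eqref{eq:moments},
$|R_N|\le C$ and $|R_N-R_{N'}|\le C|N-N'|/n$ in $\Omega$.

From any subsequence we can extract another one along which $Q'$ converges in $\Omega$ and, for all
rational $s\in(0,2]$ and $N=\lfloor sn\rfloor$, the functions $R_N$ have a limit $R^s$ and the
measures $\frac1nK_N(x,x)\,dx$ have a weak limit. By Stieltjes inversion, this weak limit has the density
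$\rho^s=\frac1\pi\sqrt{\max(-R^s,0)}$ on $\Omega\cap\R$. It is continuous in $x$, and
$\rho^s(x_0)\to\rho^1(x_0)$ as $s\to1$.

\emph{Step 2: a bound on the derivative.}
The identity $\int\partial_y(K_N(x,y)^2)\,dy=0$ and the reproducing property give
\[ \frac1n\frac d{dx}K_N(x,x)=\int\bigl(Q'(y)-Q'(x)\bigr)K_N(x,y)^2\,dy . \]
For $x\in\Omega\cap\R$ and $y\in\R$ we have $Q'(y)-Q'(x)=Q''(x)(y-x)+O\bigl((y-x)^2(1+|y|^d)\bigr)$.
By \eqref{eq:CD}, $\int(x-y)K_N(x,y)^2\,dy=a_N\psi_N(x)\psi_{N-1}(x)$. We estimate the remainder by
\eqref{eq:CD} and \eqref{eq:moments}, and obtain
\[ \Bigl|\frac1n\frac d{dx}K_N(x,x)\Bigr|\le C\bigl(\psi_N(x)^2+\psi_{N-1}(x)^2\bigr). \]
Let $I=[x_0-\delta,x_0+\delta]\subset\Omega$ and $\gamma_N=\frac1n\int_IK_N(x,x)\,dx$. Then
\begin{equation}\label{eq:osc}
 \Bigl|\frac1nK_N(x_0,x_0)-\frac{\gamma_N}{2\delta}\Bigr|\le Cn(\gamma_{N+1}-\gamma_{N-1}),
\end{equation}
with $C$ independent of $\delta$.

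\emph{Step 3: averaging over the degree.}
Both $K_N(x_0,x_0)$ and $\gamma_N$ increase with $N$. Average \eqref{eq:osc} over all $N$ strictly
between $n$ and $\lfloor sn\rfloor$. The right-hand side telescopes, and for large $n$ we get
\begin{align*}
 \frac1nK_{n+1}(x_0,x_0)&\le\frac{\gamma_{\lfloor sn\rfloor}}{2\delta}
   +\frac{C\gamma_{\lfloor sn\rfloor}}{s-1}&&\text{if }1<s\le2,\\
 \frac1nK_{n-1}(x_0,x_0)&\ge\frac{\gamma_{\lfloor sn\rfloor}}{2\delta}
   -\frac{C\gamma_n}{1-s}&&\text{if }0<s<1 .
\end{align*}
The first line with $s=2$ gives (a). For (b), let $n\to\infty$ along the subsequence of Step~1, then
$\delta\to0$, and then $s\to1$. Both right-hand sides tend to $\rho^1(x_0)=\rho(x_0)$, which does
not depend on the subsequence.
\end{proof}

\subsection{The origin}

\begin{lemma}\label{lem:origin}
Suppose that $Q(x)-Q(0)\le C_0x^2$ for $|x|\le1$. Then for $0<\delta\le1$,
\[ \frac1nK_n(0,0)\le C\Bigl(\delta+\frac1{n\delta}+\frac1n\int\frac{\delta\,K_n(x,x)}{x^2+\delta^2}\,dx\Bigr). \]
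In particular $K_n(0,0)\le Cn$.
\end{lemma}

\begin{proof}
Let $N\in\{n-1,n\}$ be odd, so that $K_n(0,0)=K_N(0,0)$. Let $\xi$ run over the positive zeros of
$\psi_N$. By \eqref{eq:CD} and the reproducing property,
\[ \frac1{K_N(0,0)}=\int f^2\,dx,\qquad f(x)=e^{-n(Q(x)-Q(0))/2}\prod_\xi(1-x^2/\xi^2). \]
For $|x|\le\delta$ the exponential is at least $(1-x^2/\delta^2)^{nC_0\delta^2/2}$, and a factor with
$\xi>\delta$ is at least $(1-x^2/\delta^2)^{\delta^2/\xi^2}$. Rounding up the total exponent, we find
$|f|\ge|P|$ on $[-\delta,\delta]$ for a polynomial $P$ with $P(0)=1$ and degree
\[ k\le2+nC_0\delta^2+4\sum_\xi\frac{\delta^2}{\xi^2+\delta^2}. \]
The orthonormal Legendre polynomials on $[-1,1]$ have modulus at most $1$ at the origin. So
$\int_{-\delta}^\delta P^2\,dx\ge\delta/(k+1)$, and $K_N(0,0)\le(k+1)/\delta$.

It remains to compare the zeros with $K_N(x,x)\,dx$, in the spirit of \cite{Sim}. The zeros of $\psi_N$
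are the eigenvalues of the compression of multiplication by $x$ to the span of
$\psi_0,\dots,\psi_{N-1}$. Decoupling this span from its orthogonal complement is a perturbation of
rank two. It changes the resolvent at $i\delta$ by an operator of rank at most two and norm at most
$2/\delta$. Taking the imaginary part of the trace over the span, we get
\[ 2\sum_\xi\frac\delta{\xi^2+\delta^2}\le\int\frac{\delta\,K_N(x,x)}{x^2+\delta^2}\,dx+\frac4\delta .\qedhere \]
\end{proof}

\section{Proof of Theorem \ref{theo:2}}\label{sec:final}

\subsection{A mixture of one matrix models}

Let $Y=\{y_1,\dots,y_{m_2}\}$. We call the points of $\Y\setminus Y$ holes. By \eqref{eq:gas} and
\eqref{eq:product}, the conditional density of $x$ given $Y$ is proportional to
$\Delta(x^2)^2\prod x_i^{2\eps}e^{-nQ_Y(x_i)}$, where
\[ Q_Y(x)=V(x)-\frac1n\sum_{y\in\Y\setminus Y}\log(1+x^2/y^2). \]
We use the notation of Section~\ref{sec:op} with $Q=Q_Y$. The conditional one-point function on
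$[0,\infty)$ is twice the sum of $\psi_k(x)^2$ over $k<n$ with $k\equiv\eps\pmod2$. Hence for every $x$,
\begin{equation}\label{eq:mixture}
 K^\eps(x)=\tfrac12\,\mathbb E_\eps\bigl[K_n(x,x)+(-1)^\eps K_n(x,-x)\bigr].
\end{equation}

By Proposition~\ref{prop:pearcey}(b), $Q_Y$ satisfies \eqref{eq:Qclass} uniformly in $Y$. It satisfies
the hypothesis of Lemma~\ref{lem:origin}, since $Q_Y\le V$ with equality at $0$. As $A(1)\le Cn$, it
satisfies the hypothesis of Lemma~\ref{lem:op} in any fixed disk in which $|z^2+y^2|\ge c(1+y^2)$ for all
holes $y$. There is always such a disk around $x_0\ne0$. There is one around $0$ if a fixed interval
$(0,\delta)$ contains no holes.

By Proposition~\ref{prop:conc}, $\mathbb E_\eps[L_1\mid Y]\to\widehat\mu_1$ in probability. By
\eqref{eq:CD} and \eqref{eq:moments},
\begin{equation}\label{eq:anti}
 |xK_n(x,-x)|\le C\bigl(\psi_n(x)^2+\psi_{n-1}(x)^2\bigr)=C\bigl(K_{n+1}(x,x)-K_{n-1}(x,x)\bigr).
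\end{equation}
So $\frac1nK_n(x,-x)$ tends to zero in $L^1$ outside any neighborhood of the origin. As
$\mu_1(\{0\})=0$, the probability measures $\frac1nK_n(x,x)\,dx$ satisfy
\begin{equation}\label{eq:weak}
 \tfrac1nK_n(x,x)\,dx\to\mu_1\qquad\text{weakly, in $\mathbb P_\eps$-probability.}
\end{equation}

\subsection{Convergence away from the origin}

Let $x_0\ne0$. Choose events of probability tending to $1$ on which the convergence \eqref{eq:weak}
is uniform. Lemma~\ref{lem:op}(b) applies to any sequence of sets $Y$ taken from these events. So
$\mu_1$ has a continuous density $\rho_1$ near $x_0$, and $\frac1nK_N(x_0,x_0)\to\rho_1(x_0)$ in
probability for $N=n-1,n,n+1$. By \eqref{eq:anti}, $\frac1nK_n(x_0,-x_0)\to0$ in probability. By
Lemma~\ref{lem:op}(a) and $|K_n(x_0,-x_0)|\le K_n(x_0,x_0)$ we may take expectations. Then
\eqref{eq:mixture} gives $\frac1nK^\eps(x_0)\to\frac12\rho_1(x_0)$, and \eqref{eq:Keps} gives
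\eqref{eq:main}.

\subsection{Convergence at the origin}

By \eqref{eq:mixture}, $K_{11}^{(n)}(0,0)=\mathbb E_0K_n(0,0)$. There are two cases.

\paragraph{Case $\int|x|^{-1}d\mu_1<\infty$.}
By dominated convergence, $\int\frac\delta{x^2+\delta^2}\,d\mu_1\to0$ as $\delta\to0$. So
$\rho_1(0)=0$. By Lemma~\ref{lem:origin} and \eqref{eq:weak}, also $\frac1n\mathbb E_0K_n(0,0)\to0$.

\paragraph{Case $\int|x|^{-1}d\mu_1=\infty$.}
Here the first type of particles attracts the second so strongly that the sites near the origin are filled.

\begin{lemma}\label{lem:holes}
If $\int|x|^{-1}d\mu_1=\infty$, then there is $\delta>0$ such that the $\mathbb P_0$-probability of a
hole in $(0,\delta)$ tends to zero.
\end{lemma}

\begin{proof}
Let $S$ be the support of $\widehat\mu_2$, and put
\[ F_\delta(y)=\frac12\int\log\frac{x^2+y^2}{x^2+\delta^2}\,d\mu_1(x),\qquad
   H(y)=\int\log\Bigl|1-\frac{y^2}{b^2}\Bigr|\,d\widehat\mu_2(b). \]
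Since $\widehat\mu_2\le\sigma$, the function $H$ is continuous on $[0,\infty)$, and $H(0)=0$.

We claim that $F_0(y_*)>H(y_*)$ for some positive $y_*\in S$. Suppose not. Then $F_0-H$ is finite and
continuous, and it is non-positive on $S\cup\{0\}$. On each complementary interval it is a convex
function of $\log y$. If there is an unbounded such interval, then $F_0-H$ tends to $-\infty$ along it,
as $1<\frac43$. So $F_0\le H$ everywhere. By Poisson's formula, for $0<\eta\le1$,
\[ \int_0^\infty\frac{F_0(y)\,dy}{y^2+\eta^2}\le\int_0^\infty\frac{H(y)\,dy}{y^2+\eta^2}
   =\frac\pi{2\eta}\int\log\Bigl(1+\frac{\eta^2}{b^2}\Bigr)d\widehat\mu_2(b)\le C . \]
As $\eta\to0$ the left-hand side increases to $\frac\pi2\int|x|^{-1}d\mu_1=\infty$. This
contradiction proves the claim. By monotone convergence there are $\delta\in(0,y_*)$ and $c>0$ with
\[ F_\delta(y_*)-H(y_*)+H(y)\ge2c,\qquad0\le y\le\delta . \]

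By Proposition~\ref{prop:conc} we may restrict to configurations with $L$ in a neighborhood of
$\widehat\mu$ that shrinks to $\widehat\mu$ as $n\to\infty$. The point $y'$ of $Y$ nearest to $y_*$
then tends to $y_*$. If such a configuration has a hole $y<\delta$, take the smallest one and move the
particle from $y'$ to $y$. The factors of \eqref{eq:gas} that involve $z$ do not decrease. The
logarithm of \eqref{eq:gas} therefore increases by at least
\[ \sum_i\log\frac{x_i^2+y'^2}{x_i^2+\delta^2}
   +2\sum_{b\in Y\setminus\{y'\}}\log\frac{|1-y^2/b^2|}{|1-y'^2/b^2|}+2\log\frac y{y'} . \]
By \eqref{eq:ui} and $\log y=O(\log n)$, this equals
$n\bigl(F_\delta(y_*)+H(y)-H(y_*)+o(1)\bigr)$, uniformly, and so it exceeds $cn$ for large $n$.
There are $O(n)$ possible values for each of $y$ and $y'$, so the move is at most $O(n^2)$-to-one.
The configurations in question thus have probability $O(n^2e^{-cn})$.
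\end{proof}

By Lemma~\ref{lem:holes} and \eqref{eq:weak}, Lemma~\ref{lem:op}(b) applies at $x_0=0$ on events of
probability tending to $1$. So $\mu_1$ has a continuous density near $0$, and
$\frac1nK_n(0,0)\to\rho_1(0)$ in probability. The bound $K_n(0,0)\le Cn$ of Lemma~\ref{lem:origin}
holds for every $Y$, and we may take expectations.

This proves \eqref{eq:main} for all $x\in\R$. Since $\mu_1$ has no atom at $0$, the function $\rho_1$ is
its density on all of $\R$. Convergence in total variation follows from Scheff\'e's lemma, and
Theorem~\ref{theo:2} is proved. \qed

\end{document}
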